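\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}[1]{\mathbf{e}_{#1}}
\newcommand{\W}[1]{\mathbf{W}_{#1}}

\title{Short Proofs for Random Walks on\\ Directed Covers of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilch and M\"uller classified random walks on directed covers of infinite
graphs as recurrent or transient by means of the upper Collatz-Wielandt
number of a non-negative matrix. Their proof passes through the survival
theory of branching processes with infinitely many types. We derive the
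classification from a first-step equation and one explicit superharmonic
function on the tree. We also give short proofs of their other main results,
the formulas for the rate of escape and the asymptotic entropy. For the
entropy, a counting inequality replaces the analysis of Green functions. It
needs weaker hypotheses and yields almost sure convergence.

\medskip\noindent
{\scshape Keywords:} trees, random walk, recurrence, transience,
superharmonic function, rate of escape, asymptotic entropy

\noindent
{\scshape AMS Mathematics Subject Classification:} 60J10, 05C05, 60F15
\end{abstract}

\section{Introduction}

Let $G$ be a strongly connected directed graph with root $i_0$. The finite
directed paths starting at $i_0$ form a tree $\T$, the \emph{directed cover}
of $G$, and each vertex of $\T$ is labelled by the endpoint of its path. We
study nearest neighbour random walks on $\T$ whose transition probabilities
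depend only on the labels. For finite $G$ these walks were investigated by
\textsc{Lyons} \cite{lyons} in the homesick case and by \textsc{Nagnibeda and
Woess} \cite{nw} in general. A Perron-Frobenius eigenvalue then decides
between recurrence and transience.

\textsc{Gilch and M\"uller} \cite{gm} showed that for infinite $G$ this role
is taken over by the upper Collatz-Wielandt number $\lambda^+(M)$ of the
matrix $M$ of ratios of forward to backward probabilities. They couple the
walk with a delayed branching process in continuous time and compare that
process with an undelayed one. Then they apply the survival criterion of
\textsc{Bertacchi and Zucca} \cite{bz}, which is proved by monotone iteration
of an infinite-dimensional generating function.

Our first aim is a direct proof of this classification, Theorem
\ref{thm:rec}. If the walk is transient, its escape probabilities satisfy
$Mf\geq f$. If $Mu\geq\lambda u$ with $\lambda>1$ and $u$ is small, then the
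product of the numbers $1-u$ along the geodesic from the root is
superharmonic. Each statement takes one line of computation, and no auxiliary
process is needed. The inequality \eqref{eq:crit} and the rescaling that
leads to it are taken from \cite{bz}. Product supermartingales are a classical
tool for branching processes; \textsc{Maillard and Tough} \cite{mt} use one
to prove a general survival criterion. For other explicit Lyapunov functions
on trees of words, see \textsc{Comets, Menshikov and Popov} \cite{cmp}. The
simplification here comes from placing the product on $\T$ itself.

Our second aim is the other main result of \cite{gm}, the existence of the
asymptotic entropy, together with the rate of escape on which it rests; see
Theorems \ref{thm:speed} and \ref{thm:entropy}. The entropy proof in
\cite{gm} identifies the entropy with the speed in the Green metric. It uses
uniform bounds on Green functions, Cauchy's estimate, a truncation in time and
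Shannon's inequality. \textsc{Gilch} \cite{gilch-free,gilch-reg} later
followed the same scheme for free products and regular languages. We keep the
exit times of \cite{nw,gm} and replace the rest by Lemma \ref{lem:count},
which compares the walk with its limit ray. This lemma combines the first
moment argument for code lengths of \textsc{Barron} \cite{barron} with the
counting of balls that underlies the ray criterion of \textsc{Kaimanovich}
\cite{kai00}. The resulting relation between entropy, speed and dimension of
harmonic measure is familiar on trees from \textsc{Lyons, Pemantle and Peres}
\cite{lpp} and \textsc{Kaimanovich} \cite{kai98}.

Section \ref{sec:prelim} fixes the notation, Section \ref{sec:results}
contains the statements and examples, and Section \ref{sec:proofs} the proofs.
Apart from elementary probability we use only the ergodic theorem for Markov
chains. References to numbered results of \cite{gm} are to its arXiv version.

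\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Definitions}

Throughout, $G$ is countable and strongly connected, with at least one edge
and without multiple edges. The root $o$ of $\T$ is the path of length zero.
We write $\tau(x)$ for the label of $x\in\T$, $d$ for the graph distance on
$\T$, and $|x|:=d(o,x)$. The predecessor of $x\neq o$ is $x^-$, and we put
$o^-:=o$. A vertex with label $i$ has one successor with label $j$ for each
edge $(i,j)$ of $G$. Every label occurs at some vertex other than $o$.

Fix numbers $p(-i)\in(0,1)$ and $p(i,j)\geq0$ with
$p(-i)+\sum_j p(i,j)=1$, where $p(i,j)>0$ exactly for the edges of $G$. From a
vertex $x$ with label $i$, the random walk $(X_n)_{n\geq0}$ moves to $x^-$ with
probability $p(-i)$ and to the successor with label $j$ with probability
$p(i,j)$. The walk is irreducible. We write $\P_x$ for its law when $X_0=x$,
and $\P:=\P_o$. The \emph{escape probability}
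\[
f(i):=\P_x[X_n\neq x^-\text{ for all }n],\qquad x\neq o,\ \tau(x)=i,
\]
does not depend on the choice of $x$, and $f(i)\leq1-p(-i)<1$.

In \cite{gm} it is also assumed that $G$ has bounded geometry and that the
$p(-i)$ stay away from $0$ and $1$. Our examples meet these conditions, but
our proofs use no such bound unless it is stated.

\subsection{The Upper Collatz-Wielandt Number}

Let $M$ be the matrix with entries $m(i,j):=p(i,j)/p(-i)$. It determines the
walk, since $1/p(-i)=1+\sum_j m(i,j)$. With $Mu(i):=\sum_j m(i,j)u(j)$, set
\[
\lambda^+(M):=\sup\bigl\{\lambda\geq0 \bigm| Mu\geq\lambda u
\text{ for some bounded }u\geq0,\ u\not\equiv0\bigr\}.
\]
All proofs below remain valid if $u$ is required to be strictly positive,
because we bound $\lambda^+(M)$ from below only by means of strictly positive
functions.

\section{Results}\label{sec:results}

\subsection{Recurrence and Transience}

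The first two sentences of the following theorem are
\cite[Theorem 3.3]{gm}. The last one is the counterpart for the walk of the
criterion in \cite{bz}.

\begin{thm}\label{thm:rec}
The random walk is recurrent if $\lambda^+(M)<1$ and transient if
$\lambda^+(M)>1$. Both types occur when $\lambda^+(M)=1$. In all cases, the
walk is transient if and only if there is a function $u:G\to[0,1)$,
$u\not\equiv0$, with
\begin{equation}\label{eq:crit}
Mu\geq\frac{u}{1-u}.
\end{equation}
\end{thm}

The next two examples settle the critical case. The first is from \cite{gm}.
The second is a variant of an example in \cite{bz,gm}, with weights chosen to
make the verification immediate.

\begin{ex}\label{ex:rec}
Let $p(-i)=1/2$ for all $i$. Then $M$ is stochastic, so $\lambda^+(M)=1$. The
process $|X_n|$ is simple random walk on $\{0,1,2,\dots\}$ with a loop at $0$.
Hence $(X_n)$ is recurrent.
\end{ex}

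\begin{ex}\label{ex:trans}
Let $G=\{1,2,\dots\}$, with edges in both directions between consecutive
integers, and let
\[
m(i,i+1):=\frac{3(i+1)^2}{4i^2},\qquad m(i,i-1):=\frac{(i-1)^2}{4i^2}.
\]
The row sums $1+1/i+1/i^2$ lie in $(1,3]$, so $1/4\leq p(-i)<1/2$. For
$u(i):=1/(3i)$ we have
\[
Mu(i)=\frac{2i+1}{6i^2}\geq\frac1{3i-1}=\frac{u(i)}{1-u(i)}.
\]
Thus $\lambda^+(M)\geq1$, and the walk is transient by \eqref{eq:crit}. Next,
$v(i):=1/i^2$ satisfies $Mv\leq v$, and the $i$-th row of $M^n$ vanishes beyond
$i+n$. If $0\leq\varphi\leq1$ and $M\varphi\geq\lambda\varphi$, it follows that
\[
\lambda^n\varphi(i)\leq M^n\one(i)\leq(i+n)^2M^nv(i)\leq(i+n)^2
\quad\text{for all }i,n.
\]
This forces $\lambda\leq1$ or $\varphi\equiv0$. Hence $\lambda^+(M)=1$.
\end{ex}

\subsection{Rate of Escape}

From now on in this section the walk is transient. Then $f>0$ everywhere, see
Section \ref{sec:proof-rec}. For $x\neq o$ with label $i$ put
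\[
g_n(i):=\P_x[X_n=x,\ X_m\neq x^-\text{ for all }m<n],\qquad
g(i):=\sum_{n\geq0}g_n(i).
\]
The time of the first visit to $x^-$ has the generating function
$F(-i|z)=p(-i)\sum_n g_n(i)z^{n+1}$. In particular $1\leq g(i)\leq1/p(-i)$.
As in \cite{nw,gm}, define
\[
q(i,j):=g(i)\,p(i,j)\,\frac{f(j)}{f(i)}.
\]
Splitting an escaping path at its last visit to $x$ gives
$f(i)=g(i)\sum_jp(i,j)f(j)$. So $Q=(q(i,j))$ is an irreducible stochastic
matrix. When $Q$ is positive recurrent, we denote its invariant probability
measure by $\nu$ and set
\[
\Lambda:=\sum_{i}\nu(i)\,\frac{F'(-i|1)}{F(-i|1)}
=\sum_i\nu(i)\sum_{n\geq0}(n+1)\frac{g_n(i)}{g(i)}\in[1,\infty].
\]
A bounded weight $w:G\times G\to\R$ defines a length function by $l(o):=0$ and
$l(x):=l(x^-)+w(\tau(x^-),\tau(x))$ for $x\neq o$. The \emph{spectral radius}
is $\rho:=\limsup_n\P_x[X_n=x]^{1/n}$, which is the same for all $x$. The
following is \cite[Theorem 3.8]{gm}.

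\begin{thm}\label{thm:speed}
Let the walk be transient and $Q$ positive recurrent.
\begin{enumerate}
\item If $\Lambda<\infty$, then almost surely
\[
\lim_{n\to\infty}\frac{l(X_n)}{n}=\frac1\Lambda\sum_{i,j}\nu(i)q(i,j)w(i,j).
\]
In particular, $|X_n|/n\to\ell_0:=1/\Lambda>0$.
\item If $\rho<1$, then $\Lambda\leq(1-\rho)^{-2}<\infty$.
\item If $\Lambda=\infty$, then $\liminf_n|l(X_n)|/n=0$ almost surely.
\end{enumerate}
\end{thm}

\begin{rem}
The third statement is printed in \cite{gm} without the absolute value. This
makes no difference for $w\geq0$. For signed weights, the form above is the
one that the argument in \cite{gm} yields.
\end{rem}

\subsection{Asymptotic Entropy and Hausdorff Dimension}

Let $\pi_n$ be the law of $X_n$, and let
$h_Q:=-\sum_{i,j}\nu(i)q(i,j)\log q(i,j)$.

\begin{thm}\label{thm:entropy}
Let the walk be transient and $Q$ positive recurrent. Assume that
$\Lambda<\infty$ and that $G$ has bounded outdegrees. Then
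\[
-\frac1n\log\pi_n(X_n)\xrightarrow{n\to\infty}h:=\ell_0\,h_Q<\infty
\quad\text{almost surely and in }L_1.
\]
In particular, the asymptotic entropy $\lim_n-\frac1n\E[\log\pi_n(X_n)]$ exists
and equals $h$. It is strictly positive unless $G$ is a directed cycle.
\end{thm}

\begin{rem}
This contains Theorem 3.9, Corollary 3.10 and Theorem 3.11 of \cite{gm}. There
the positive transition probabilities are bounded away from $0$, which bounds
the outdegrees, and $\rho<1$, which gives $\Lambda<\infty$. Almost surely,
only the lower limit is identified there. The exception for cycles is omitted
in \cite{gm} but is necessary. If $G$ is a directed cycle and $p(-i)=1/3$ for
all $i$, then $\T$ is a half-line and all these hypotheses hold. Yet $X_n$
takes at most $n+1$ values, so $h=0$.
\end{rem}

\begin{rem}
The harmonic measure of the set of rays through a vertex $x$ at height $k$ is
the number $\mu_k(x)$ of Section \ref{sec:proof-speed}. Hence the last limit
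in \eqref{eq:lln} says that harmonic measure has local dimension
$h_Q=h/\ell_0$ almost everywhere. In \cite[Corollary 3.12]{gm} this value of
the Hausdorff dimension is obtained under an additional hypothesis.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rec}}\label{sec:proof-rec}

\noindent\emph{Transience implies \eqref{eq:crit} and $\lambda^+(M)\geq1$.}
To escape from $x$, the walk must first step to a successor. It then either
never returns to $x$, or it returns and escapes from there. Therefore
\[
f(i)=\sum_jp(i,j)\Bigl(f(j)+\bigl(1-f(j)\bigr)f(i)\Bigr).
\]
Since $\sum_jp(i,j)=1-p(-i)$, this rearranges to $Mf=f/(1-f)$. If $f\equiv0$,
the walk returns to $o$ almost surely. So in the transient case
$f\not\equiv0$, and even $f>0$ everywhere, because $f(i)\geq p(i,j)f(j)$ and
$G$ is strongly connected. Thus $f$ solves \eqref{eq:crit}, and $Mf\geq f$
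gives $\lambda^+(M)\geq1$.

\medskip
\noindent\emph{Condition \eqref{eq:crit} implies transience.}
Define $H:\T\to(0,1]$ by
\[
H(o):=1,\qquad H(x):=\bigl(1-u(\tau(x))\bigr)H(x^-)\quad\text{for }x\neq o.
\]
At a vertex $x\neq o$ with label $i$,
\begin{align*}
\frac{\E_x[H(X_1)]}{H(x)}
&=\frac{p(-i)}{1-u(i)}+\sum_jp(i,j)\bigl(1-u(j)\bigr)\\
&=1+p(-i)\Bigl(\frac{u(i)}{1-u(i)}-Mu(i)\Bigr)\leq1.
\end{align*}
Hence $H(X_n)$, stopped on reaching $o$, is a non-negative supermartingale,
and $\P_x[\text{the walk reaches }o]\leq H(x)$. If $x\neq o$ and
$u(\tau(x))>0$, then $H(x)<1$. So the walk is transient.

\medskip
\noindent\emph{If $\lambda^+(M)>1$, then \eqref{eq:crit} has a solution.}
Take $\lambda>1$ and a bounded $u\geq0$, $u\not\equiv0$, with
$Mu\geq\lambda u$. After multiplying $u$ by a positive constant we have
$u\leq1-1/\lambda$. Then $u/(1-u)\leq\lambda u\leq Mu$.

\medskip
Together with Examples \ref{ex:rec} and \ref{ex:trans}, this proves the
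theorem.\qed

\subsection{Proof of Theorem \ref{thm:speed}}\label{sec:proof-speed}

For $k\geq1$ consider the \emph{exit times} and \emph{exit points}
\[
\e{k}:=\min\{m\mid |X_n|\geq k\text{ for all }n\geq m\},\qquad
\W{k}:=X_{\e{k}}.
\]
The transient walk leaves $o$ for the last time towards a successor $\W{1}$,
then leaves $\W{1}$ for the last time towards a successor $\W{2}$, and so on.
In particular all $\e{k}$ are finite almost surely. Let $\mu_k$ be the law of
$\W{k}$.

Let $\sigma$ be a possible finite trajectory from $o$ whose last step goes from
$x^-$ to $x$, where $|x|=k$ and $\tau(x)=i$. The event
$[(X_0,\dots,X_{\e{k}})=\sigma]$ means that the walk follows $\sigma$ and then
avoids $x^-$ forever. Its probability is $f(i)$ times the probability of
following $\sigma$. On this event, $\tau(\W{k+1})=j$ and $\e{k+1}-\e{k}=n+1$
hold exactly when the walk is at $x$ again $n$ steps after the end of
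$\sigma$, then steps to the successor with label $j$, and never returns to
$x$. The conditional probability of this is
\begin{equation}\label{eq:kernel}
\frac{g_n(i)\,p(i,j)\,f(j)}{f(i)}=q(i,j)\,\frac{g_n(i)}{g(i)},
\end{equation}
which depends on $\sigma$ only through $i$. Consequently the triples
\[
\bigl(\tau(\W{k}),\,\tau(\W{k+1}),\,\e{k+1}-\e{k}\bigr),\qquad k\geq1,
\]
form a Markov chain. It is irreducible on the triples $(i,j,n+1)$ for which
\eqref{eq:kernel} is positive, and $\nu(i)q(i,j)g_n(i)/g(i)$ is an invariant
probability measure. Summing \eqref{eq:kernel} over $n$, and recalling that a
vertex is determined by the labels on its geodesic from $o$, we also get
\[
\mu_k(\W{k})=\mu_1(\W{1})\prod_{m=1}^{k-1}q\bigl(\tau(\W{m}),\tau(\W{m+1})\bigr).
\]

We now use the ergodic theorem \cite[\S I.15]{chung}: for an irreducible
Markov chain with an invariant probability measure and any initial law, the
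time averages of an integrable function converge almost surely to its
stationary mean. By truncation the same holds for non-negative functions. It
gives, almost surely,
\begin{equation}\label{eq:lln}
\frac{\e{k}}k\to\Lambda,\qquad
\frac{l(\W{k})}k\to\sum_{i,j}\nu(i)q(i,j)w(i,j),\qquad
-\frac{\log\mu_k(\W{k})}{k}\to h_Q.
\end{equation}

\emph{Part 1.} Put $k(n):=\lceil n/\Lambda\rceil$, a deterministic index. Then
$\e{k(n)}/n\to1$, and so
\begin{equation}\label{eq:track}
d\bigl(X_n,\W{k(n)}\bigr)\leq|n-\e{k(n)}|=o(n)\quad\text{almost surely.}
\end{equation}
Since $|l(x)-l(y)|\leq\|w\|_\infty\,d(x,y)$, the claim follows from the second
limit in \eqref{eq:lln}.

\emph{Part 2.} From $\P_x[X_n=x]^m\leq\P_x[X_{nm}=x]$ for all $m$ we obtain
$g_n(i)\leq\P_x[X_n=x]\leq\rho^n$. As $g(i)\geq1$, it follows that
$\Lambda\leq\sum_n(n+1)\rho^n=(1-\rho)^{-2}$.

\emph{Part 3.} Here $|l(X_{\e{k}})|/\e{k}\leq\|w\|_\infty\,k/\e{k}\to0$ by
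\eqref{eq:lln}.\qed

\subsection{Proof of Theorem \ref{thm:entropy}}

Let $D$ bound the number of neighbours of a vertex of $\T$. The following
lemma says that two random vertices that are close to each other carry nearly
the same information.

\begin{lem}\label{lem:count}
Let $Y,Z$ be random vertices of $\T$ on one probability space, with laws
$\alpha,\beta$. Then for every $s\geq0$,
\[
\P\Bigl[\,\bigl|\log\alpha(Y)-\log\beta(Z)\bigr|>d(Y,Z)\log(2D)+s\Bigr]
\leq4e^{-s}.
\]
\end{lem}

\begin{proof}
We have $\P[Y=y,Z=z]\leq\alpha(y)$, and at most $D^r$ vertices lie at distance
$r$ from any given $z$. Hence
\[
\E\Bigl[\frac{\beta(Z)}{\alpha(Y)}\,(2D)^{-d(Y,Z)}\Bigr]
\leq\sum_z\beta(z)\sum_y(2D)^{-d(y,z)}\leq\sum_{r\geq0}2^{-r}=2.
\]
Apply Markov's inequality, and then exchange the roles of $Y$ and $Z$.
\end{proof}

Take $Y=X_n$, $Z=\W{k(n)}$ and $s=2\log n$. The Borel-Cantelli lemma and
\eqref{eq:track} give
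\[
\log\pi_n(X_n)=\log\mu_{k(n)}\bigl(\W{k(n)}\bigr)+o(n)
\quad\text{almost surely.}
\]
Each row of $Q$ has at most $D$ positive entries, so $h_Q\leq\log D$. By the
last limit in \eqref{eq:lln}, the sequence $-\frac1n\log\pi_n(X_n)$ tends to
$h_Q/\Lambda=h$ almost surely.

Now take $Y=X_n$, $Z=o$ and $s=nt$ with $t\geq0$. Since $|X_n|\leq n$, we get
\[
\P\Bigl[-\frac1n\log\pi_n(X_n)>\log(2D)+t\Bigr]\leq4e^{-t}
\quad\text{for all }n\geq1.
\]
So this non-negative sequence is uniformly integrable and converges in $L_1$.

Finally, $\nu$ is strictly positive and $q(i,j)>0$ on every edge. Thus $h_Q=0$
exactly when all outdegrees equal $1$, that is, when the strongly connected
graph $G$ is a directed cycle.\qed

\end{document}
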